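\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\newtheorem{problem}[theo]{Problem}

\newcommand{\Ab}{\bar{\mathcal A}}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\Blg}{\mathfrak B}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\HS}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\go}{\mathfrak g}
\newcommand{\Cyl}{\mathrm{Cyl}^\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\title{KMS-Theory for Loop Quantum Gravity\\[5pt]
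\textbf{A sharp localisation criterion for holonomy-flux cross-product $^*$-algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Kaminski's localised holonomy-flux cross-product $^*$-algebra carries an invariant state whose KMS-property concerns a commutative subalgebra. In this article it is determined how much localisation a KMS-theory for the whole algebra requires. The structure group is any non-trivial compact connected Lie group, and all analytic paths are kept. For a family of convex polygons in $\R^3$, with arbitrary intersections, a regular KMS-state exists if and only if the family is countable. The same holds for tame families of disjoint surfaces in any analytic manifold. In the countable case explicit KMS-states are constructed at every temperature. They are invariant under all surface-preserving diffeomorphisms, and their dynamics is a strong limit of Hamiltonian evolutions. The non-existence statement needs no assumption on the dynamics or on symmetries. In particular, the unlocalised holonomy-flux $^*$-algebra has no KMS-state at all.
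\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Kam} Kaminski has introduced a localised holonomy-flux cross-product $^*$-algebra in order to make KMS-theory available in Loop Quantum Gravity (LQG). One motivation is a negative result recalled there: the Weyl algebra for surfaces has no KMS-state for a dynamics generated by a flux operator. The main theorems of \cite[Sect.~3.3, 3.4]{Kam} provide a state on the localised algebra which is invariant under surface-preserving graph-diffeomorphisms. They are limited in three ways. The surfaces are replaced by discrete sets of vertices, and the paths by one inductive family of graphs. The fluxes are taken from the centre of the flux group, which for $SU(2)$ leaves no flux operator. Finally, the KMS-property is stated only for the commutative algebra of central functions of a single graph. Whether a localisation is needed for a general dynamics is not decided.

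In this article these restrictions are removed, and the necessary localisation is identified. The algebra $\Alg(\breve S)$ studied here contains the holonomies along \emph{all} analytic paths and the non-commuting fluxes through a family $\breve S$ of surfaces, which are not discretised. The main result is theorem \ref{main}. For two large classes of families it states that
\begin{center}
\emph{a regular KMS-state exists if and only if $\breve S$ is countable.}
\end{center}

The existence part is theorem \ref{exist}. It allows dense families and intersecting surfaces, for example all triangles in $\R^3$ with rational vertices. The fluxes are arranged in a tower of semidirect products, whose Casimir operators $C_n$ commute. The Gibbs states of the Hamiltonians $\sum_{n\le N}m_nC_n$ are compatible. The main step is to show that their limit is faithful on the von Neumann algebra, and this is done by a martingale estimate for holonomies.

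The non-existence part is theorem \ref{nogo}. It excludes every dynamics and every temperature at once. It follows that, in a regular representation of the unlocalised algebra, no open region has a separating vector. Hence the thermal time of Connes and Rovelli \cite{CR} cannot be defined from a faithful normal state on these kinematical algebras.

Two earlier works are closest to these results. Brothier and Stottmeister \cite{BS1,BS2} have constructed limits of heat kernel states in one spatial dimension, with fluxes at the dyadic points. For the circle group and $p$-summable weights, $p<1/2$, they obtain a faithful state on a type III factor. The analysis of non-abelian groups is left open in \cite{BS1}. The use of heat kernel states with decreasing weights is taken from their work. Here faithfulness is proved for all compact connected Lie groups, in all dimensions and for intersecting surfaces. Lan\'ery and Thiemann \cite{LT2} have shown that, for the structure group $\R$, no state has finite variances for all holonomies and fluxes. The idea that uncountably many commutators are an obstruction, and that a countable subalgebra is the remedy \cite{LT4}, is theirs. For compact groups their statement fails, as the Ashtekar-Lewandowski state shows, and the obstruction found here concerns the Tomita operator instead. It rests on Grothendieck's double limit criterion \cite{Gro}, see also \cite{KM}. Other known restrictions on representations assume diffeomorphism invariance \cite{LOST,Fl} or concern special classes of measures \cite{Sa}.

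The quantum variables are defined in section \ref{sec basic}, and the theorems are proved in section \ref{sec alg}. Section \ref{sec ham} treats locally finite localisations, where the modified Hamilton constraint of \cite{Kam} can be added to the Casimir term. The convergence conjecture of \cite{Kam} for the constraint alone is not settled here. A comparison is given in section \ref{sec table}.

\section{The basic quantum operators}\label{sec basic}

Let $\Sigma$ be a second countable real-analytic manifold of dimension $d$. Let $G$ be a non-trivial compact connected Lie group with Lie algebra $\go$ and a bi-invariant metric. Fix a faithful unitary representation $\rho$ of dimension $\ell$ with real character $\chi$, for example the sum of a faithful representation and its conjugate. Then $\chi(g)=\chi(g^{-1})$, and $\chi(g)<\ell$ for $g\ne1$. Inner products are linear in the second argument.

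\subsection{Edges, germs and surfaces}

An \textbf{edge} is an analytic embedding $e:[0,1]\to\Sigma$, up to orientation-preserving reparametrisation. A path is a finite composition of edges. Two edges have the same \textbf{germ} if they share an initial segment. An edge $e$ has a forward germ $e_s^+$ at each $s<1$ and a backward germ $e_s^-$ at each $s>0$.

\begin{defi}
For a set $D$ of germs, let $\iota(e,D)$ be the number of forward and backward germs of $e$ which belong to $D$. The set $D$ is \textbf{admissible} if $\iota(e,D)<\infty$ for all edges $e$. A family $\DD$ of non-empty admissible sets is \textbf{tame} if there are numbers $N_D>0$ such that
\[\sup_{D\in\DD}\ \iota(e,D)/N_D<\infty\qquad\text{for every edge }e .\]
It is \textbf{locally finite} if each edge has germs in only finitely many members.
\end{defi}

\begin{defi}
A \textbf{surface} $S$ is a non-empty relatively open subset of a co-oriented embedded analytic hypersurface $\hat S$, such that the closure of $S$ in $\Sigma$ lies in $\hat S$. Its \textbf{sides} $S^+$ and $S^-$ are the sets of germs which start on $S$ and run above, respectively below, $\hat S$. A family $\breve S$ of surfaces is called tame if the family of its sides is tame.
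\end{defi}

Sides are admissible, because $e^{-1}(\bar S)$ is compact and a local defining function of $\hat S$ either vanishes along $e$ or has isolated zeros. Single germs are admissible, too. They describe fluxes at the vertices of discretised surfaces, as in \cite{Kam}. Locally finite families are tame, and so are many dense ones.

\begin{lem}\label{tame}
Let $V$ be a finite-dimensional space of analytic functions on $\Sigma$. Assume that for each $S\in\breve S$ some $v\in V$ satisfies $v=0$ and $dv\ne0$ on $\hat S$. Then $\breve S$ is tame, with $N_D=1$.
\end{lem}
\begin{proof}
If $v\circ e=0$, then $e$ has no germ in $S^\pm$. Otherwise $\iota(e,S^\pm)$ is at most twice the number of zeros of $v\circ e$. The functions $v\circ e$ form a finite-dimensional space and extend holomorphically to a common neighbourhood of $[0,1]$. By Hurwitz's theorem the number of zeros is locally bounded on the unit sphere of this space. Hence it is bounded.
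\end{proof}

This covers all families of flat surfaces or spheres in $\R^d$, and all families of regular level surfaces of one analytic function.

An edge is said to \textbf{cross $S$ once} if its only germs in $S^+\cup S^-$ are the two germs at one interior point, and these lie in different sides.

\begin{defi}
A \textbf{ladder} in $\breve S$ consists of an uncountable set $\Lambda\subset\R$, surfaces $S_y\in\breve S$ and edges $e_x$, where $x,y\in\Lambda$, such that $e_x$ does not meet $S_y$ for $x<y$ and crosses $S_y$ once for $x>y$.
\end{defi}

In the following a \textbf{flat polytope} is the relative interior of a bounded convex $(d-1)$-dimensional polytope in $\R^d$, $d\ge2$.

\begin{lem}\label{ladder}
The family $\breve S$ contains a ladder in each of the following cases.
\begin{enumerate}
\item It is uncountable and its members are pairwise disjoint.
\item It is an uncountable family of flat polytopes.
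\item It contains the images $\varphi_y(S)$, $y\in\R$, of a surface $S$ under the flow of an analytic vector field which is not everywhere tangent to $S$.
\end{enumerate}
\end{lem}
\begin{proof}
Say that an edge $c$ pierces $S$ if it meets $S$ in exactly one point, this point is interior to $c$, and the intersection is transversal. If $c$ pierces surfaces $S_y$ at $c(y)$ for uncountably many $y$, then $e_x:=c|_{[0,x]}$ defines a ladder. Fix a countable atlas. Call an edge rational if it is a straight segment with rational endpoints in one of the charts. The points at which a given surface is pierced by rational edges are dense in that surface.

1. One rational edge pierces uncountably many surfaces. By disjointness the piercing points are distinct.

2. Assume first that the polytopes span uncountably many hyperplanes. Each of these is spanned by $d$ piercing points of rational edges. So there are uncountably many piercing points, and uncountably many lie on one rational edge.

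Otherwise one hyperplane $\Pi$ contains uncountably many polytopes. Choose affine coordinates on $\Pi$ and consider rational segments $c$ in $\Pi$ with $c(0)\notin\bar S$ and $c(1)\in S$. By convexity there is a $y$ such that $c(x)\in S$ exactly for $x>y$. The entry points $c(y)$ are dense in the boundary of $S$, so they span the affine hull of every facet. These hulls determine $S$ up to finitely many possibilities. Hence one segment $c$ has uncountably many entry points $c(y)$, belonging to polytopes $S_y$. Let $e_x$ be a segment orthogonal to $\Pi$ with midpoint $c(x)$. This gives a ladder.

3. Let the vector field be transversal to $S$ at $p$, and put $c(t):=\varphi_t(p)$. For small $\epsilon$ the edge $c|_{[-2\epsilon,2\epsilon]}$ meets $S$ only at $t=0$. Then $c|_{[-\epsilon,\epsilon]}$ pierces $\varphi_y(S)$ at $c(y)$ for all $|y|<\epsilon$.
\end{proof}

\subsection{Holonomy maps and the flux group}

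The \textbf{configuration space} $\Ab$ is the compact space of all maps $A$ from edges to $G$ with $A(e^{-1})=A(e)^{-1}$ and with $A(e)=A(e')A(e'')$ whenever $e=e'e''$. The algebra $\Cyl$ of smooth functions of finitely many holonomies is dense in $C(\Ab)$. Under the Ashtekar-Lewandowski measure $\mu_0$, the holonomies along the edges of any graph are independent and Haar distributed \cite{AL}.

\begin{defi}
Let $\DD$ be a family of non-empty admissible sets, and let $\RR$ be the ring of sets generated by $\DD$. For a finite family $P$ of disjoint non-empty members of $\RR$, let $K_P\cong G^{|P|}$ be the group of $G$-valued functions on germs which are constant on each member of $P$ and equal to $1$ elsewhere. The \textbf{flux group} $K$ is the union of the groups $K_P$. The \textbf{Lie flux algebra} $\mathfrak k$ is the union of their Lie algebras.
\end{defi}

For $k\in K$ and an edge $e$ such that $k=1$ on all germs at interior points of $e$, put
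\[(\theta_kA)(e):=k(e_0^+)\,A(e)\,k(e_1^-)^{-1}.\]
By admissibility every edge is a finite composition of such edges. The multiplicative extension does not depend on the subdivision. It defines an action $\theta$ of $K$ on $\Ab$, which is continuous on each $K_P$. On a sufficiently fine graph it consists of left and right translations, so it preserves $\mu_0$.

The usual flux through a surface $S$, smeared with $X\in\go$, corresponds to $Z_{S,X}:=\frac12(1_{S^+}-1_{S^-})X\in\mathfrak k$. If $e=e'e''$ crosses $S$ once, at the end of $e'$, then
\begin{equation}\label{cross}
(\theta_{\exp tZ_{S,X}}A)(e)=A(e')\exp(\pm tX)A(e'').
\end{equation}

\section{The localised holonomy-flux cross-product $^*$-algebra}\label{sec alg}

\subsection{The algebra, its representations and modular states}

\begin{defi}
The \textbf{holonomy-flux cross-product $^*$-algebra localised on $\DD$} is $\Alg(\DD):=\Cyl\rtimes U(\mathfrak k)$. It is generated by $\Cyl$ and by symmetric elements $J(Z)$, real-linear in $Z\in\mathfrak k$, with
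\[[J(Z),J(Z')]=iJ([Z,Z']),\qquad [J(Z),f]=i\tfrac{d}{dt}\big|_{t=0}\,f\circ\theta_{\exp(-tZ)}.\]
If $\DD$ is the family of sides of $\breve S$, it is denoted by $\Alg(\breve S)$.

A \textbf{regular representation} consists of a unital representation $\pi$ of $C(\Ab)$ and a unitary representation $W$ of $K$, strongly continuous on each $K_P$, with $W(k)\pi(f)W(k)^*=\pi(f\circ\theta_k^{-1})$. The fluxes are given by $W(\exp tZ)=e^{-itJ(Z)}$. The von Neumann algebra generated by $\pi$ and $W$ is denoted by $M$.
\end{defi}

Let $\Blg$ be a unital $^*$-algebra and $\alpha$ a one-parameter group of $^*$-automorphisms. A state $\omega$ is a \textbf{KMS-state} at $\beta\in\R$ if for all $a,b\in\Blg$ there is a bounded continuous function $F$ on the closed strip between $\R$ and $\R+i\beta$, holomorphic inside, with
\[F(t)=\omega(a\alpha_t(b)),\qquad F(t+i\beta)=\omega(\alpha_t(b)a).\]
For $\beta=0$ this means that $\omega$ is a trace. The definition includes the KMS-states of $C^*$- and $W^*$-dynamical systems \cite[Sect.~5.3.1]{BR}. The next notion does not refer to a dynamics. It expresses that the Tomita operator $a\Omega\mapsto a^*\Omega$ is well-defined and closable.

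\begin{defi}
A state on $\Blg$ with GNS-vector $\Omega$ is \textbf{modular} if, for a dense set of vectors $\xi$ in the GNS-space, there is a vector $\xi^\flat$ with
\begin{equation}\label{flat}
\la\xi,a\Omega\ra=\la a^*\Omega,\xi^\flat\ra\qquad\text{for all }a\in\Blg.
\end{equation}
\end{defi}

The restriction of a modular state to a unital $^*$-subalgebra is modular, since $\xi$ and $\xi^\flat$ can be projected onto the smaller GNS-space.

\begin{lem}\label{kmsmod}
Every KMS-state is modular. Every faithful normal state on a von Neumann algebra is modular.
\end{lem}
\begin{proof}
For a faithful normal state take $\xi=b'\Omega$ and $\xi^\flat=b'^*\Omega$ with $b'$ in the commutant. For a trace take $\xi=b\Omega$ and $\xi^\flat=b^*\Omega$ with $b\in\Blg$.

Let $\omega$ be a KMS-state at $\beta\ne0$. For $a=1$ the function $F$ extends periodically to a bounded entire function, so $\omega$ is invariant. Hence $U_tb\Omega:=\alpha_t(b)\Omega$ defines a unitary group. It is weakly, and thus strongly, continuous. Put $g_n(z):=\sqrt{n/\pi}\,e^{-nz^2}$ and $\xi:=\int g_n(t)U_tb^*\Omega\,dt$. A shift of the contour gives
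\[\la\xi,a\Omega\ra=\int g_n(t)F(t+i\beta)\,dt=\int g_n(t-i\beta)F(t)\,dt=\Big\la a^*\Omega,\int g_n(t-i\beta)U_tb\Omega\,dt\Big\ra .\]
The vectors $\xi$ converge to $b^*\Omega$ as $n\to\infty$, so they form a dense set.
\end{proof}

\subsection{The obstruction for uncountably many surfaces}

\begin{lem}\label{stable}
Let $\omega$ be a modular state on $\Blg$, and let $\Lambda\subset\R$. For $x\in\Lambda$ let $u_{x,1},\dots,u_{x,r}\in\Blg$ satisfy $\sum_ju_{x,j}^*u_{x,j}=1$, and put $\Phi_x(b):=\sum_ju_{x,j}^*\,b\,u_{x,j}$. For $y\in\Lambda$ let $b_y\in\Blg$ and $\kappa_y^\pm\in\mathbb C$ be such that
\[R_y:=\sup_{x\ne y,\,j}\|b_yu_{x,j}\Omega\|<\infty,\qquad
\omega(\Phi_x(b_y))=\begin{cases}\kappa_y^-&\text{for }x<y,\\ \kappa_y^+&\text{for }x>y.\end{cases}\]
Then $\kappa_y^-=\kappa_y^+$ for all but countably many $y$.
\end{lem}
\begin{proof}
Assume the contrary. Then there are $L\in\N$ and an uncountable set $\Lambda'\subset\Lambda$ on which $|\kappa_y^+-\kappa_y^-|\ge1/L$, and on which $R_y$, $|\kappa_y^\pm|$ and $\|b_y^*\Omega\|$ are at most $L$.

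The elements $u_{x,j}$ act as contractions on the GNS-space. For $x\in\Lambda'$ choose vectors $\xi_{x,j}$ as in \eqref{flat} with $\sum_j\|\xi_{x,j}-u_{x,j}\Omega\|\le1/(4L^2)$. Put $\eta_x:=\sum_ju_{x,j}\xi_{x,j}^\flat$. Then
\[\sum_j\la\xi_{x,j},b_yu_{x,j}\Omega\ra=\sum_j\la u_{x,j}^*b_y^*\Omega,\xi_{x,j}^\flat\ra=\la b_y^*\Omega,\eta_x\ra ,\]
and consequently
\begin{equation}\label{approx}
\big|\omega(\Phi_x(b_y))-\la b_y^*\Omega,\eta_x\ra\big|\le\frac1{4L}\qquad\text{for }x\ne y\text{ in }\Lambda'.
\end{equation}

Since $\Lambda'$ is uncountable, $\|\eta_x\|$ is bounded on an infinite subset. This subset contains a strictly monotone sequence $(y_n)$. After passing to a subsequence, $b_{y_n}^*\Omega\to\zeta$ and $\eta_{y_n}\to\eta$ weakly, and $\kappa_{y_n}^\pm\to\kappa^\pm$. Both iterated limits of $\la b_{y_n}^*\Omega,\eta_{y_m}\ra$ equal $\la\zeta,\eta\ra$. The two iterated limits of $\omega(\Phi_{y_m}(b_{y_n}))$ are $\kappa^+$ and $\kappa^-$. Now \eqref{approx} gives $|\kappa^+-\kappa^-|\le1/(2L)$, which is a contradiction.
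\end{proof}

\begin{theo}\label{nogo}
Let $(S_y,e_x)_{x,y\in\Lambda}$ be a ladder, let $0\ne X\in\go$, and put $\theta_{y,t}:=\theta_{\exp tZ_{S_y,X}}$. Let $\Blg$ be any unital $^*$-algebra together with a unital $^*$-homomorphism from $\Cyl$ into $\Blg$.
\begin{enumerate}
\item If $\Blg$ contains symmetric elements $E_y$ with $[E_y,f]=i\frac{d}{dt}\big|_{t=0}f\circ\theta_{y,-t}$ for $f\in\Cyl$, then $\Blg$ has no modular state.
\item Let $\Blg$ contain unitaries $W_y(t)$ with $W_y(t)fW_y(t)^*=f\circ\theta_{y,-t}$, and let $\omega$ be a modular state. Then for all but countably many $y$
\[\omega(W_y(t))=0\qquad\text{whenever }\exp tX\ne1 .\]
In particular, the functions $t\mapsto\omega(W_y(t))$ with $W_y(0)=1$ cannot all be continuous.
\end{enumerate}
\end{theo}
\begin{proof}
Let $u_{x,j}$, $j=1,\dots,\ell^2$, be the matrix elements of $\ell^{-1/2}\rho(A(e_x))$. Then $\sum_ju_{x,j}^*u_{x,j}=1$. For $x<y$ these functions are invariant under $\theta_{y,t}$, so $\Phi_x$ fixes $W_y(t)$ and $E_y^2$. For $x>y$, formula \eqref{cross} and the cyclicity of the trace give
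\begin{equation}\label{char}
\sum_ju_{x,j}^*\,(u_{x,j}\circ\theta_{y,-t})=\ell^{-1}\tr\rho\big(A(e'')^{-1}\exp(\mp tX)A(e'')\big)=\ell^{-1}\chi(\exp tX).
\end{equation}

2. Assume that for uncountably many $y$ there is a $t_y$ with $\exp t_yX\ne1$ and $\omega(W_y(t_y))\ne0$. Restrict $\Lambda$ to these $y$ and put $b_y:=W_y(t_y)$. By \eqref{char}, $\Phi_x(b_y)=\ell^{-1}\chi(\exp t_yX)\,b_y$ for $x>y$. Hence $\kappa_y^+\ne\kappa_y^-$, while $R_y\le1$. This contradicts lemma \ref{stable}.

1. Put $b_y:=E_y^2$. For $u=u_{x,j}$ let $u'$ and $u''$ be the first two derivatives of $u\circ\theta_{y,-t}$ at $t=0$. Then
\[E_y^2u=uE_y^2+2iu'E_y-u''.\]
By \eqref{cross}, $|u'|\le\|d\rho(X)\|$ and $|u''|\le\|d\rho(X)\|^2$ for all $x\ne y$. In any state a function $f\in\Cyl$ acts with norm at most $\|f\|_\infty$, because $c^2-|f|^2$ is the square of a real element of $\Cyl$ for $c>\|f\|_\infty$. Hence $R_y<\infty$. The right side of \eqref{char} is even in $t$, so differentiating it yields
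\[\Phi_x(E_y^2)=E_y^2-\ell^{-1}\tr\big(d\rho(X)^2\big)\qquad\text{for }x>y .\]
The trace is strictly negative. Thus $\kappa_y^+\ne\kappa_y^-$ for all $y$, and lemma \ref{stable} excludes a modular state.
\end{proof}

\begin{cor}\label{full}
\begin{enumerate}
\item The holonomy-flux $^*$-algebra of all surfaces has no KMS-state, for any one-parameter group of $^*$-automorphisms and any $\beta\in\R$.
\item In a regular representation of the algebra of all surfaces, the von Neumann algebra generated by the edges and surfaces in a non-empty open set has no faithful normal state, no separating vector and no normal KMS-state.
\item If $\breve S$ is invariant under an analytic flow and $\Alg(\breve S)$ has a modular state, then the flow is tangent to every surface of $\breve S$.
\end{enumerate}
\end{cor}
\begin{proof}
Parallel discs in a small chart form a ladder, by lemma \ref{ladder}. Now apply lemma \ref{kmsmod} and theorem \ref{nogo}. For the last statement use the third case of lemma \ref{ladder}.
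\end{proof}

\begin{rem}
The proof of theorem \ref{nogo} uses the fluxes only through their action on the holonomies along the edges $e_x$. So it applies to the algebra of \cite{LOST}, with smearing functions equal to $X$ near the crossing point, and to the Weyl algebra of \cite{Fl}. Regularity cannot be dropped for Weyl algebras. Indeed, $fW(k)\mapsto\mu_0(f)\delta_{k,1}$ is a tracial state on the algebraic cross-product of $\Cyl$ by the discrete group $K$, for every $\DD$.
\end{rem}

\subsection{Dynamical systems and KMS-states for countably many surfaces}

In this section $\DD$ is a non-empty countable family of non-empty admissible sets. Its members may intersect.

\paragraph*{A tower of semidirect products and the Hamiltonians.}
Start with $P_0=\varnothing$ and run through the members $D$ of $\DD$. First split, one at a time, each current set $Q$ with $\varnothing\ne Q\cap D\ne Q$ into $Q\cap D$ and $Q\setminus D$. Then add the part of $D$ which is not yet covered, if it is non-empty. This produces finite families $P_1,P_2,\dots$ of disjoint non-empty sets. Let $D_n\in P_n$ be the set $Q\cap D$, or the added set, of step $n$. Each $D_n$ is contained in a member of $\DD$. Each member of $\RR$ is a union of members of $P_n$ for large $n$. If the process stops, all sequences below are finite and the limits are trivial.

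The groups $K_n:=K_{P_n}$ increase to $K$. For $y\in G$ let $y^{[n]}\in K_n$ be equal to $y$ on $D_n$ and to $1$ elsewhere. Then
\begin{equation}\label{conj}
k\,y^{[n]}k^{-1}=\big(k(D_n)\,y\,k(D_n)^{-1}\big)^{[n]}\qquad\text{for }k\in K_n .
\end{equation}
Every element of $K_n$ is uniquely of the form $k\,y^{[n]}$ with $k\in K_{n-1}$. So $K_n$ is a semidirect product of $K_{n-1}$ and $G$. By induction the map
\[G^N\to K_N,\qquad(y_1,\dots,y_N)\mapsto z_N:=y_1^{[1]}\cdots y_N^{[N]}\]
is a diffeomorphism which preserves the normalised Haar measures.

For an orthonormal basis $(X_a)$ of $\go$ and weights $m_n>0$ define
\[C_n:=\sum_aJ(1_{D_n}X_a)^2,\qquad H_N:=\sum_{n\le N}m_nC_n .\]
Let $p_t$ be the heat kernel of $G$. It is smooth, positive, central and invariant under inversion. In every regular representation $e^{-tC_n}=\int p_t(y)W(y^{[n]})\,dy$. By \eqref{conj} this operator commutes with $W(K_n)$, so all $C_n$ commute. Consequently
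\begin{equation}\label{Pi}
e^{-sH_N}=\int_{K_N}\Pi_s^N(z)W(z)\,dz,\qquad\Pi^N_s(z_N):=\prod_{n\le N}p_{sm_n}(y_n).
\end{equation}
The same formula holds in every continuous unitary representation of $K_N$. Therefore $\Pi_s^N*\Pi_{s'}^N=\Pi_{s+s'}^N$ and $\Pi_s^N(z^{-1})=\Pi_s^N(z)$.

The weights are assumed to satisfy
\begin{equation}\label{sum}
\sum_nm_n\,\iota(e,D_n)^2<\infty\qquad\text{for every edge }e .
\end{equation}
Such weights exist if $\DD$ is tame: take $m_n=2^{-n}N_D^{-2}$, where $D_n\subset D\in\DD$.

\paragraph*{The representation.}
Fix $\beta>0$ and a $K$-invariant Radon probability measure $\mu$ on $\Ab$, for example $\mu_0$. Put
\[t_n:=\beta m_n,\qquad\xi_n:=p_{t_n/2}\big/\sqrt{p_{t_n}(1)},\qquad d\nu_n:=\xi_n^2\,dy .\]
The $\nu_n$ are probability measures on $G$. Let $\nu$ be their product on $Y:=G^\N$. Multiplication by $\Xi_N:=\prod_{n\le N}\xi_n(y_n)$ identifies
\begin{equation}\label{split}
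L^2(Y,\nu)=L^2(K_N)\otimes L^2\Big(\prod_{n>N}(G,\nu_n)\Big).
\end{equation}
Let $\lambda(k)$, $k\in K_N$, be left translation on the first factor. This does not depend on $N$, since $kz_{N+1}=(kz_N)\,y_{N+1}^{[N+1]}$. With $V(k)\psi:=\psi\circ\theta_k^{-1}$ define
\[\HS:=L^2(\Ab,\mu)\otimes L^2(Y,\nu),\qquad\pi(f):=f\otimes1,\qquad W(k):=V(k)\otimes\lambda(k),\qquad\Omega:=1\otimes1 .\]
This is a regular representation. Let $\omega$ be the vector state of $\Omega$. Let $M_N\subset M$ be the von Neumann algebra generated by $\pi$ and $W(K_N)$. Let $\HS_N\cong L^2(\Ab\times K_N)$ be the subspace of functions of $A,y_1,\dots,y_N$.

\begin{lem}\label{finite}
The vector $\Omega$ is cyclic and separating for $M_N$ on $\HS_N$, with modular group $\Ad e^{-i\beta tH_N}$. Moreover,
\begin{equation}\label{state}
\omega\big(\pi(f)\,W(y_1^{[1]}\cdots y_N^{[N]})\big)=\mu(f)\prod_{n\le N}\frac{p_{\beta m_n}(y_n)}{p_{\beta m_n}(1)} .
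\end{equation}
\end{lem}
\begin{proof}
By \eqref{split}, $M_N$ acts on $\HS$ as a multiple of its restriction to $\HS_N$. This restriction is the cross-product $L^\infty(\Ab,\mu)\rtimes K_N$. Since $\mu$ is invariant and $K_N$ is unimodular, the dual weight $\tau$ of $\mu$ is a faithful normal semifinite trace. Its GNS-space is $\HS_N$, where the operator $\int\pi(a(\cdot,z))W(z)\,dz$ corresponds to the function $a(A,z)$ \cite[Sect.~X.1]{Tak}.

In this picture $\Omega$ is the function $\Xi_N=\Pi_{\beta/2}^N/\sqrt{\Pi_\beta^N(1)}$. By \eqref{Pi} it corresponds to a multiple of the positive injective operator $e^{-\beta H_N/2}$. Hence $\Omega$ is cyclic and separating, and
\[\omega|_{M_N}=\tau(e^{-\beta H_N}\,\cdot\,)\big/\tau(e^{-\beta H_N}).\]
The modular group of this Gibbs state is the stated one \cite[Sect.~VIII.2]{Tak}. Finally,
\[\la\Omega,\pi(f)W(k)\Omega\ra=\mu(f)\,(\Xi_N*\Xi_N)(k)=\mu(f)\,\Pi_\beta^N(k)/\Pi_\beta^N(1).\qedhere\]
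\end{proof}

In particular $\Omega$ is cyclic for $M$. It is not automatic that $\Omega$ is separating for $M$. Condition \eqref{sum} enters at this point, through the following estimate.

\begin{lem}\label{mart}
For $N<N'$ put $w_{N,N'}:=y_{N+1}^{[N+1]}\cdots y_{N'}^{[N']}$. For every $f\in C(\Ab)$,
\[\epsilon_N(f):=\sup_{A\in\Ab,\ N'>N}\Big(\int\big|f(\theta_{w_{N,N'}}^{-1}A)-f(A)\big|^2d\nu\Big)^{1/2}\longrightarrow0\qquad\text{as }N\to\infty .\]
\end{lem}
\begin{proof}
Below, $c$ denotes constants which depend only on $G$, its metric and $\rho$. Matrices carry the Hilbert-Schmidt norm.

The ratio $p_{t/2}(1)/p_t(1)$ is bounded, because $t^{\dim G/2}p_t(1)$ has a positive limit as $t\to0$, and $p_t(1)\to1$ as $t\to\infty$. Together with $p_{t/2}\le p_{t/2}(1)$ this gives $\xi_n^2\le c\,p_{t_n/2}$. Since $\rho$ is an embedding, $\dist(y,1)\le c\|\rho(y)-1\|$. If $C_\rho$ is the Casimir matrix of $\rho$, then
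\begin{equation}\label{var}
\int\dist(y,1)^2d\nu_n\le c\int\|\rho(y)-1\|^2p_{t_n/2}(y)\,dy=2c\tr\big(1-e^{-t_nC_\rho/2}\big)\le c\,t_n\tr C_\rho .
\end{equation}

Fix $A$ and an edge $e$. For $n>N$ put $U_n:=\rho\big((\theta_{w_{N,n}}^{-1}A)(e)\big)$, and put $U_N:=\rho(A(e))$. Notice that $\theta_{w_{N,n}}^{-1}=\theta_{y_n^{[n]}}^{-1}\theta_{w_{N,n-1}}^{-1}$. So, for fixed $y_{N+1},\dots,y_{n-1}$, one has $U_n=u(y_n)$, where $u(y)$ is a product of fixed unitaries and of $r_n:=\iota(e,D_n)$ factors $\rho(y)^{\pm1}$. Moreover $u(1)=U_{n-1}$. Write $y=\exp X$ with $|X|=\dist(y,1)$. Bounding the first two derivatives of $s\mapsto u(\exp sX)$ gives
\[\|u(y)-u(1)\|\le c\,r_n|X|,\qquad\|u(y)+u(y^{-1})-2u(1)\|\le c\,r_n^2|X|^2 .\]
The measure $\nu_n$ is invariant under inversion. Hence \eqref{var} implies
\[\mathbb E\|U_n-U_{n-1}\|^2\le c\,t_nr_n^2,\qquad\big\|\mathbb E[U_n-U_{n-1}\mid y_{N+1},\dots,y_{n-1}]\big\|\le c\,t_nr_n^2 .\]
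Decompose $U_{N'}-U_N$ into the sum of these conditional means and a sum of orthogonal martingale differences. With $s_N:=\sum_{n>N}t_nr_n^2$ this yields
\[\big(\mathbb E\|U_{N'}-U_N\|^2\big)^{1/2}\le c\,(s_N+\sqrt{s_N}),\]
uniformly in $A$ and $N'$. By \eqref{sum}, $s_N\to0$. A function in $\Cyl$ is Lipschitz in finitely many matrices $\rho(A(e))$, so the lemma holds on $\Cyl$. The general case follows from $\epsilon_N(f)\le2\|f\|_\infty$ and density.
\end{proof}

\begin{prop}\label{sep}
The vector $\Omega$ is separating for $M$.
\end{prop}
\begin{proof}
It has to be shown that the closure $\mathcal K$ of $M'\Omega$ is $\HS$.

\textbf{Step 1: right translations.} For $k\in K_N$ define a unitary $R(k)$ on \eqref{split} by composition with the measure-preserving map
\[\big(z_N,(y_n)_{n>N}\big)\mapsto\big(z_Nk,\ (k(D_n)^{-1}y_nk(D_n))_{n>N}\big).\]
By \eqref{conj} and the centrality of $\xi_n$, the same operator is obtained if $N$ is replaced by any $N'>N$. So $R(k)$ commutes with $\lambda(K)$, and $1\otimes R(k)\in M'$.

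The vector $R(k)1$ is the right translate of $\Xi_N$ by $k$. The closed span of these translates contains all convolutions $\Xi_N*\phi$ with $\phi\in L^2(K_N)$. These form the range of $e^{-\beta H_N/2}$ in the left regular representation, which is dense. Hence $1\otimes L^2(Y,\nu)\subset\mathcal K$.

\textbf{Step 2: twisted holonomies.} For $f\in C(\Ab)$ put
\[F_N[f](A,y):=f(\theta_{z_N}^{-1}A).\]
This function is invariant under $(A,z_N)\mapsto(\theta_kA,kz_N)$ for $k\in K_N$. As a multiplication operator it therefore commutes with $M_N$. Since $z_{N'}=z_Nw_{N,N'}$, and $w_{N,N'}$ is independent of $A$ and $z_N$,
\[\|F_{N'}[f]-F_N[f]\|_{L^2(\mu\times\nu)}\le\epsilon_N(f).\]
By lemma \ref{mart} the uniformly bounded functions $F_N[f]$ converge in $L^2$, and hence strongly as operators. Their limit $F[f]$ commutes with every $M_N$, so $F[f]\in M'$. With step 1 it follows that $F[f]\psi\in\mathcal K$ for all $\psi\in L^2(Y,\nu)$.

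\textbf{Step 3: recovering the holonomies.} For $f\in C(\Ab)$ and $N<N'$ put
\[g_{N,N'}(A,y):=f\big(\theta_{z_N}\theta_{z_{N'}}^{-1}A\big)=f(\theta_{w'}^{-1}A),\qquad w':=z_Nw_{N,N'}z_N^{-1}.\]
By \eqref{conj}, $w'$ arises from $w_{N,N'}$ by conjugating each $y_n$, $n>N$, with $z_N(D_n)$. For fixed $z_N$ it thus has the same distribution as $w_{N,N'}$. Hence $\|g_{N,N'}-f\|_{L^2}\le\epsilon_N(f)$.

Let $\delta>0$. By the Stone-Weierstrass theorem, the function $(B,z)\mapsto f(\theta_zB)$ on $\Ab\times K_N$ is uniformly within $\delta$ of a finite sum $\sum_jf_j(B)h_j(z)$ of products of continuous functions. So $g_{N,N'}$ is within $\delta$ of $\sum_jF_{N'}[f_j]\,h_j(z_N)$, for all $N'$. Let $N'\to\infty$. For every bounded measurable $\psi$ on $Y$ it follows that
\[\Big\|f\otimes\psi-\sum_jF[f_j]\,h_j(z_N)\,\psi\Big\|\le(\epsilon_N(f)+\delta)\,\|\psi\|_\infty .\]
The sum lies in $\mathcal K$ by step 2. Since $\delta$ is arbitrary and $\epsilon_N(f)\to0$, one obtains $f\otimes\psi\in\mathcal K$. These vectors are total in $\HS$.
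\end{proof}

\begin{theo}\label{exist}
Let $\DD$ be countable, let the weights satisfy \eqref{sum}, let $\beta>0$, and let $\mu$ be $K$-invariant. Then the state $\omega$ given by \eqref{state} has the following properties.
\begin{enumerate}
\item It is faithful and normal on $M$, and it defines a modular state on $\Alg(\DD)$.
\item For all $a\in\bigcup_NM_N$ and $t\in\R$ the strong limit
\[\alpha_t(a)=\lim_{N\to\infty}e^{itH_N}a\,e^{-itH_N}\]
exists. It extends to a non-trivial $\sigma$-weakly continuous automorphism group of $M$, and $\omega$ is a KMS-state for $\alpha$ at $\beta$ on all of $M$.
\item Every homeomorphism $T$ of $\Ab$ which preserves $\mu$ and commutes with $\theta(K)$ induces an automorphism of $M$. This automorphism preserves $\omega$ and commutes with $\alpha$.
\end{enumerate}
\end{theo}
\begin{proof}
1. Faithfulness is proposition \ref{sep}. The vectors which are smooth for every $K_N$ form a space which contains $\Omega$. It is invariant under $\pi(\Cyl)$, the fluxes and $M'$. On this space $\Alg(\DD)$ is represented and commutes with $M'$. Hence $\la b'\Omega,a\Omega\ra=\la a^*\Omega,b'^*\Omega\ra$ for $b'\in M'$ and $a\in\Alg(\DD)$. Projecting onto the closure of $\Alg(\DD)\Omega$ gives \eqref{flat} for a dense set of vectors.

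2. The approximation of a modular group from increasing subalgebras is a known technique, compare \cite{Lo}. Let $\Delta$ and $\Delta_N$ be the modular operators of $(M,\Omega)$ on $\HS$ and of $(M_N,\Omega)$ on $\HS_N$. Let $\sigma$ and $\sigma^N$ be the modular groups, and let $Q_N$ be the projection onto $\HS_N$.

The graphs of the closed Tomita operators of the $M_N$ are increasing subspaces of $\HS\oplus\bar\HS$. By Kaplansky's density theorem their union is dense in the graph of the Tomita operator of $M$. So the projections onto these graphs converge strongly. The projection onto the graph of a closed operator $S$ has the upper left entry $(1+S^*S)^{-1}$. Therefore
\[(1+\Delta_N)^{-1}Q_N\to(1+\Delta)^{-1}\qquad\text{strongly}.\]
Apply the bounded function which equals $((1-r)/r)^{it}$ on $(0,1)$ and vanishes at $0$ and $1$. It is continuous except at these two points, and they are not eigenvalues of $(1+\Delta)^{-1}$. Hence $\Delta_N^{it}Q_N\to\Delta^{it}$ strongly, and $\sigma_t^N(a)\Omega\to\sigma_t(a)\Omega$ for $a\in\bigcup_NM_N$. The sequence $\sigma_t^N(a)$ is bounded and $\Omega$ is separating, so it converges strongly. By lemma \ref{finite} the group $\alpha_t:=\sigma_{-t/\beta}$ is the stated limit. The KMS-property is that of the modular group.

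If $\alpha$ were trivial, then $\omega$ would be a trace. Choose an edge $e$ whose only germ in $D_1$ is the initial one. Let $u_j$ be the matrix elements of $\ell^{-1/2}\rho(A(e))$. As in \eqref{char}, $\sum_ju_j^*W(g^{[1]})u_j=\ell^{-1}\chi(g)W(g^{[1]})$. Since $\sum_ju_ju_j^*=1$, a trace vanishes on $W(g^{[1]})$ for $g\ne1$. This contradicts \eqref{state}.

3. Composition with $T^{-1}$ on the first tensor factor is a unitary. It fixes $\Omega$, commutes with $W(K)$ and normalises $\pi(C(\Ab))$. An automorphism which preserves $\omega$ commutes with its modular group.
\end{proof}

\begin{rem}\label{diffeo}
Let $\varphi$ be a homeomorphism of $\Sigma$ such that $\varphi^{\pm1}$ map edges to paths, for example an analytic diffeomorphism. Assume that $\varphi$ preserves each member of $\DD$. For a family of surfaces this means that it preserves each surface together with its sides, and such a $\varphi$ is called \textbf{surface-preserving}. Then $A\mapsto A\circ\varphi^{-1}$ commutes with $\theta(K)$ and preserves $\mu_0$. So the third statement applies for $\mu=\mu_0$. By corollary \ref{full}, invariance cannot be extended to any analytic flow which is somewhere transversal to a surface.
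\end{rem}

The two halves combine to the main theorem.

\begin{theo}\label{main}
Let $\breve S$ be a non-empty family of flat polytopes in $\R^d$, or a non-empty tame family of pairwise disjoint surfaces in $\Sigma$. Then the following statements are equivalent.
\begin{enumerate}
\item The family $\breve S$ is countable.
\item The $^*$-algebra $\Alg(\breve S)$ has a modular state.
\item In some regular representation $M$ has a faithful normal state.
\item In some regular representation $M$ has a normal KMS-state, for some dynamics and some $\beta\in\R$.
\item There are weights $m_n$ such that, for every $\beta>0$, formula \eqref{state} with $\mu=\mu_0$ defines a faithful normal KMS-state for the non-trivial dynamics $\lim_N\Ad e^{itH_N}$. This state is invariant under all surface-preserving diffeomorphisms.
\end{enumerate}
\end{theo}
\begin{proof}
Families of flat polytopes are tame by lemma \ref{tame}. So the first statement implies the other four, by theorem \ref{exist} and remark \ref{diffeo}. The fifth statement implies the fourth.

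If $\breve S$ is uncountable, it contains a ladder by lemma \ref{ladder}. Part 1 of theorem \ref{nogo} then excludes the second statement. A state as in the third or fourth statement is modular by lemma \ref{kmsmod}. It is continuous on the groups $W(\exp tZ_{S,X})$, because it is normal. This is excluded by part 2 of theorem \ref{nogo}.
\end{proof}

The equivalence of the first four statements also holds for the smaller algebra generated by $\Cyl$ and the two-sided fluxes $J(Z_{S,X})$. Indeed, theorem \ref{nogo} uses only these fluxes. Conversely, modular states and faithful normal states restrict to subalgebras, and a faithful normal state is a KMS-state for its modular group.

\subsection{Locally finite localisations and the quantum Hamilton constraint}\label{sec ham}

For discretised surfaces more general Hamiltonians can be treated, and all KMS-states can be listed. Let $\DD=\{D_n\}_{n\in\N}$ be pairwise disjoint and locally finite. For each $n$ choose an edge $e_n$ whose initial germ lies in $D_n$ and whose other germs lie in no member of $\DD$. Any sufficiently short edge with initial germ in $D_n$ has this property.

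By local finiteness the compact group $G^\N$ acts continuously on $\Ab$. The map $h(A):=(A(e_n))_n$ is equivariant for left multiplication. Hence $A\mapsto(h(A),\theta_{h(A)}^{-1}A)$ is a homeomorphism
\[\Ab\cong G^\N\times\Ab_0,\qquad\Ab_0:=h^{-1}(1).\]
Divide $\N$ into finite blocks $I_v$. Let $\Blg$ be the $C^*$-inductive limit of the algebras $B(L^2(G^F))\otimes C(\Ab_0)$, where $F$ runs over the finite unions of blocks. By the Stone-von Neumann-Mackey theorem, the regular representations are exactly the representations of $\Blg$ which are normal on each $B(L^2(G^F))$. A state with this normality property is called \textbf{locally normal}.

\begin{prop}\label{class}
For each $v$ let $T_v$ be a symmetric second order differential operator on $G^{I_v}$ with smooth coefficients and positive definite principal symbol. Put $T_F:=\sum_{I_v\subset F}T_v$. Then $\Ad e^{itT_F}$ converges pointwise in norm to an automorphism group of $\Blg$. Its locally normal KMS-states at $\beta>0$ are exactly the states
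\[\Big(\bigotimes_v\frac{\tr(e^{-\beta T_v}\,\cdot\,)}{\tr e^{-\beta T_v}}\Big)\otimes\mu',\]
where $\mu'$ is a Radon probability measure on $\Ab_0$.
\end{prop}
\begin{proof}
By ellipticity on a compact manifold, $T_v$ is essentially self-adjoint and $e^{-\beta T_v}$ is of trace class. On each algebra of the inductive family the finite dynamics are eventually constant, so the limit exists. The product states satisfy the KMS-condition on these algebras, and hence on $\Blg$.

Conversely, let $\omega$ be a locally normal KMS-state. Let $E_{ij}$ be the matrix units of an eigenbasis of $T_F$, with eigenvalues $\varepsilon_i$. The KMS-condition for the pair $E_{i1}\otimes f$ and $E_{1j}\otimes1$ gives
\[\omega(E_{ij}\otimes f)=\delta_{ij}\,e^{-\beta(\varepsilon_i-\varepsilon_1)}\,\omega(E_{11}\otimes f).\]
By local normality these values determine $\omega$ on $B(L^2(G^F))\otimes C(\Ab_0)$. So $\omega$ has the stated form, with $\mu'=\omega|_{C(\Ab_0)}$.
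\end{proof}

\begin{exa}
Let the $D_n$ be single germs, and let $I_v$ collect those at a vertex $v$. Let $Q_v$ be the volume polynomial of \cite[Sect.~3.4]{Kam}, which is cubic in the fluxes at $v$. For a loop $l=e_ae_b^{-1}$ and a path $\gamma=e_c$ with $a,b,c\in I_v$, write $h_l$ and $h_\gamma$ for the holonomy matrices. The constraint term
\[\hat C_v:=\tr\big((h_l-h_l^{-1})\,h_\gamma\,[h_\gamma^{-1},Q_v]\big)\]
is a differential operator of order at most two on $G^{I_v}$. Hence proposition \ref{class} applies to
\[T_v=m\sum_{n\in I_v}C_n+\lambda_v(\hat C_v+\hat C_v^*)\]
for $m>0$ and real $\lambda_v$ with $|\lambda_v|/m$ sufficiently small. The limit dynamics does not depend on a representation.

For $G=SU(2)$, $\lambda_v=0$, and Casimir eigenvalues $j(j+1)$, the extremal KMS-states generate an infinite tensor power of one Gibbs state. The differences of the eigenvalues generate $\frac14\mathbb Z$. So this is a factor of type $\mathrm{III}_q$ with $q=e^{-\beta m/4}$ \cite{AW}.
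\end{exa}

\begin{problem}
Three cases are not covered by this article. The first is the Hamilton constraint without the Casimir term, or with loops which join different vertices. The second is a countable family for which no weights satisfy \eqref{sum}. The third is the type of $M$ for dense families of surfaces.
\end{problem}

\section{Comparison table}\label{sec table}

The table compares the KMS-states of this article with the two earlier constructions.

\begin{center}\small
\begin{tabular}{|p{2.1cm}|p{3.7cm}|p{3.7cm}|p{4.4cm}|}
\hline
& Kaminski \cite{Kam} & Brothier and Stottmeister \cite{BS1} & this article\\ \hline\hline
paths & one inductive family of graphs & dyadic intervals of a circle & all piecewise analytic paths, in any dimension\\ \hline
surfaces & discretised & dyadic points & any countable tame family, possibly dense and intersecting\\ \hline
fluxes & centre of the flux group & $U(1)$, for the KMS-property & whole flux algebra of any compact connected Lie group\\ \hline
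KMS-property & central functions of one graph & whole von Neumann algebra & whole von Neumann algebra\\ \hline
dynamics & for each graph separately & modular group & modular group, equal to $\lim_N\Ad e^{itH_N}$\\ \hline
non-existence & for flux-generated dynamics on the Weyl algebra & not treated & for every dynamics, as soon as there is a ladder\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{AW} H. Araki and E. J. Woods, A classification of factors, Publ. RIMS 4 (1968), 51--130.
\bibitem{AL} A. Ashtekar and J. Lewandowski, Projective techniques and functional integration for gauge theories, J. Math. Phys. 36 (1995), 2170--2191.
\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.
\bibitem{BS1} A. Brothier and A. Stottmeister, Operator-algebraic construction of gauge theories and Jones' actions of Thompson's groups, arXiv:1901.04940.
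\bibitem{BS2} A. Brothier and A. Stottmeister, Canonical quantization of 1+1-dimensional Yang-Mills theory: an operator-algebraic approach, arXiv:1907.05549.
\bibitem{CR} A. Connes and C. Rovelli, Von Neumann algebra automorphisms and time-thermodynamics relation in general covariant quantum theories, arXiv:gr-qc/9406019.
\bibitem{Fl} C. Fleischhack, Representations of the Weyl algebra in quantum geometry, Commun. Math. Phys. 285 (2009), 67--140.
\bibitem{Gro} A. Grothendieck, Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux, Amer. J. Math. 74 (1952), 168--186.
\bibitem{Kam} D. Kaminski, Algebras of Quantum Variables for Loop Quantum Gravity, V. The localised holonomy-flux cross-product $^*$-algebra, arXiv:1108.4581.
\bibitem{KM} J.-L. Krivine and B. Maurey, Espaces de Banach stables, Israel J. Math. 39 (1981), 273--295.
\bibitem{LT2} S. Lan\'ery and T. Thiemann, Projective Loop Quantum Gravity II. Searching for semi-classical states, arXiv:1510.01925.
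\bibitem{LT4} S. Lan\'ery and T. Thiemann, Projective limits of state spaces IV. Fractal label sets, arXiv:1510.01926.
\bibitem{LOST} J. Lewandowski, A. Oko{\l}\'ow, H. Sahlmann and T. Thiemann, Uniqueness of diffeomorphism invariant states on holonomy-flux algebras, Commun. Math. Phys. 267 (2006), 703--733.
\bibitem{Lo} R. Longo, A simple proof of the existence of modular automorphisms in approximately finite dimensional von Neumann algebras, Pacific J. Math. 75 (1978), 199--205.
\bibitem{Sa} H. Sahlmann, When do measures on the space of connections support the triad operators of loop quantum gravity?, arXiv:gr-qc/0207112.
\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.
\end{thebibliography}

\end{document}
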